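\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{\bf Dynamics and Integrability of Quadratic Symmetric Teleparallel Gravity in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The 4-parameter quadratic symmetric teleparallel gravity in 2D is studied without any symmetry assumption. For regular couplings it is equivalent to a string on a five-dimensional homogeneous space. These are exactly the couplings for which initial data determine the geometry. A Lax pair is given when the two non-metricity vectors do not mix. For every other regular coupling, a family of cosmologies is proven to be non-integrable. Waves with arbitrary profiles and all static or cosmological solutions with a parallel Killing vector are also found.
\end{abstract}

\section{Introduction}

Gravity in two dimensions is attractive because questions that are out of reach in four dimensions can often be answered exactly. Since the Einstein--Hilbert action is topological in 2D, some further structure has to be supplied. A dilaton, or curvature together with torsion, leads to models whose general solution is known \cite{gkv,mielke}. Non-metricity was added to such models in \cite{obukhov,ag} and recently in \cite{iosifidis}. In symmetric teleparallel gravity (STPG) \cite{nester,bhk} it is the only field strength. Adak and Dereli \cite{ad} formulated the general parity-even quadratic STPG in 2D, derived its field equations, and gave conformally flat, static and cosmological solutions depending on a few constants. Later work on related 2D models has produced further particular solutions \cite{pksa,adkp,no}, and the constraints of the higher-dimensional quadratic theory have been classified \cite{dh,fgg,sld}. To our knowledge, neither the generic solutions nor the integrability of the 2D model have been determined.

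Here we treat the full field equations. They contain three combinations $\sigma,\chi,\kappa$ of the couplings, which we call \emph{regular} if $\sigma(\chi^2-\kappa\sigma)\neq0$. We obtain three results.
\begin{itemize}
\item[(A)] Every regular model is a string on a five-dimensional homogeneous space. It has a hidden symmetry that generates new solutions.
\item[(B)] The initial value problem is well posed, with three degrees of freedom, if and only if the couplings are regular.
\item[(C)] A regular model has a Lax pair if $\chi=0$. If $\chi\neq0$, it contains a Hamiltonian system with two degrees of freedom that has no non-constant meromorphic first integral on its constraint surface.
\end{itemize}
We also enlarge the solution classes of \cite{ad} and correct two statements made there. The closest precedent for (A) is the work of Mettler \cite{mettler}, who related extremal conformal structures on projective surfaces to conformal maps into an Einstein 4-manifold. His functional is the Riemannian counterpart of the scale-invariant case $\chi=\kappa=0$. The negative half of (C) uses the method of Ziglin \cite{ziglin}, whose refinements have been applied to strings in \cite{bpz,st}.

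\section{Mathematical Preliminaries}

All fields are smooth and all statements about space-time are local. We follow the conventions of \cite{ad}. The metric $g$ has an orthonormal co-frame $e^a$ with $\eta_{ab}={\rm diag}(-1,+1)$, the connection 1-forms are $\Lambda^a{}_b$, and the non-metricity 1-forms are $Q_{ab}=-\frac12D\eta_{ab}$. On 1-forms $\alpha\wedge*\beta=g(\alpha,\beta)*1$. The two vector parts of the non-metricity are
\begin{equation}
Q=\eta^{ab}Q_{ab}\,,\qquad V=(\imath_b\overline Q^b{}_a)\,e^a\,,
\qquad\mbox{where}\quad \overline Q_{ab}=Q_{ab}-\tfrac12\eta_{ab}Q\,.
\end{equation}

When curvature and torsion vanish, there are affine coordinates $\xi^1,\xi^2$ and an invertible matrix $h$ such that
\begin{equation}
e^a=h^a{}_i\,d\xi^i\,,\qquad \Lambda^a{}_b=h^a{}_i\,d(h^{-1})^i{}_b\,. \label{pure}
\end{equation}
As in \cite{bhk}, we regard the $\xi^i$ as scalar fields. We define $\phi$ by $*1=\pm e^{2\phi}d\xi^1\wedge d\xi^2$. In affine coordinates $Q_{ij}=-\frac12dg_{ij}$, and therefore
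\begin{equation}
Q=-2\,d\phi\,,\qquad
2V^j=e^{-2\phi}\,\partial_i\big(e^{2\phi}g^{ij}\big)\,. \label{QV}
\end{equation}
The last expression is the Levi-Civita d'Alembertian of $\xi^j$. Thus $V$ is determined by
\begin{equation}
d*d\xi^j=2\,V\wedge*d\xi^j\,, \label{defV}
\end{equation}
which involves only the conformal class of $g$.

\bigskip\noindent
We also need an identity from the appendix of \cite{ad}. In a null frame with $\eta_{+-}=-1$ we have $\overline Q_{ab}\wedge*\overline Q^{ab}=2Q_{++}\wedge*Q_{--}$ and $V=-(\imath_-Q_{++})e^+-(\imath_+Q_{--})e^-$. Hence
\begin{equation}
\overline Q_{ab}\wedge*\overline Q^{ab}-2V\wedge*V=\pm2\,Q_{++}\wedge Q_{--}=\pm2\,d\Lambda^+{}_+\,, \label{exact}
\end{equation}
where the sign depends on the orientation and the last step is $R^+{}_+=0$.

\bigskip\noindent
From now on we use conformal coordinates $(t,x)$ and $x^\pm=t\pm x$, in which
\begin{equation}
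g=e^{2\phi}\left|\frac{\partial(\xi^1,\xi^2)}{\partial(t,x)}\right|(-dt^2+dx^2)\,. \label{metric}
\end{equation}
A dot denotes $\partial_t$. Subscripts $\pm$ on scalars denote derivatives, while $V=V_+dx^++V_-dx^-=V_tdt+V_xdx$.

\section{Symmetric Teleparallel Gravity}

The Lagrangian of \cite{ad} is
\begin{equation}
L=c_1Q_{ab}\wedge*Q^{ab}+c_2(\imath_aQ^{ac})(\imath^bQ_{bc})*1+c_3Q\wedge*Q+c_4(\imath_aQ)(\imath_bQ^{ab})*1\,.
\end{equation}
With $\Sigma_a{}^b=\partial L/\partial\Lambda^a{}_b$ and $\tau_a=\partial L/\partial e^a$, its field equations are
\begin{equation}
D\Sigma_a{}^b-\tau_a\wedge e^b=0\,,\qquad D\tau_a=0\,. \label{AD}
\end{equation}
These are the Euler--Lagrange equations for $h$ and $\xi$ in (\ref{pure}). Indeed, $\delta h=\varepsilon h$ gives $\delta e^a=\varepsilon^a{}_be^b$ and $\delta\Lambda^a{}_b=-D\varepsilon^a{}_b$, and hence the first equation. A variation of $\xi$ gives $\delta e^a=D(h^a{}_i\delta\xi^i)$ and $\delta\Lambda^a{}_b=0$, and hence the second. By Lorentz invariance $h$ enters only through $g$. We may therefore vary $\xi^i$, $\phi$ and the conformal class independently.

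Using $(\imath_bQ^b{}_a)e^a=V+\frac12Q$ together with (\ref{QV}) and (\ref{exact}), we find, up to an exact form,
\begin{equation}
L=\sigma\,V\wedge*V-2\chi\,V\wedge*d\phi+\kappa\,d\phi\wedge*d\phi\,, \label{L3}
\end{equation}
where
\begin{equation}
\sigma=2c_1+c_2\,,\qquad\chi=c_2+c_4\,,\qquad\kappa=2c_1+c_2+4c_3+2c_4\,.
\end{equation}
The constants $\chi$ and $\kappa$ are those of \cite{ad}. We put $\Delta=\chi^2-\kappa\sigma$, so that the regular couplings are those with $\sigma\Delta\neq0$.

\medskip\noindent
We now make $V$ an independent field and impose (\ref{defV}) with two multipliers $\lambda_i$:
\begin{equation}
L'=L+\lambda_i\,(d*d\xi^i-2V\wedge*d\xi^i)\,.
\end{equation}
Varying $\lambda$, $\xi$, $\phi$, $V$ and the conformal class, in this order, we obtain
\begin{align}
\xi_{+-}&=V_-\xi_++V_+\xi_-\,, \label{Ea}\\
\lambda_{+-}&=-\partial_+(V_-\lambda)-\partial_-(V_+\lambda)\,, \label{Eb}\\
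2\kappa\,\phi_{+-}&=\chi\,(\partial_+V_-+\partial_-V_+)\,, \label{Ec}\\
\sigma V&=\lambda\cdot d\xi+\chi\,d\phi\,, \label{Ed}\\
0&=\lambda_\pm\cdot\xi_\pm+\sigma V_\pm^2-\kappa\phi_\pm^2\,, \label{Ee}
\end{align}
where (\ref{Ed}) was used to simplify (\ref{Ee}). As $\xi_+$ and $\xi_-$ are linearly independent, (\ref{Ea}) and (\ref{Ed}) determine $V$ and $\lambda$ algebraically, and inserting them in $L'$ gives back $L$. Thus (\ref{Ea})--(\ref{Ee}) are equivalent to (\ref{AD}) for all couplings.

If $\sigma\neq0$, we can instead keep $\lambda$ and eliminate $V$ by (\ref{Ed}). Up to an exact form this gives $L'=-G_{MN}\,dX^M\wedge*dX^N$, with $X=(\xi^i,\lambda_i,\phi)$ and
\begin{equation}
G=d\lambda\cdot d\xi+\frac1\sigma\,(\lambda\cdot d\xi+\chi\,d\phi)^2-\kappa\,d\phi^2\,,
\qquad \det G=\frac{\Delta}{16\sigma}\,. \label{G}
\end{equation}
This is the Polyakov Lagrangian, and we have proven the following.

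\medskip\noindent
{\bf (A)} \emph{For regular couplings, the solutions of STPG are precisely the solutions of the string equations}
\begin{equation}
X^M_{+-}+\Gamma^M_{NP}(G)\,X^N_+X^P_-=0\,,\qquad G(X_\pm,X_\pm)=0 \label{string}
\end{equation}
\emph{with $d\xi^1\wedge d\xi^2\neq0$. The metric is (\ref{metric}), and the connection is the one with affine coordinates $\xi^i$.}

\medskip\noindent
To identify the target space, first let $\kappa\neq0$. With $\mu_i=-\kappa\lambda_i/\Delta$ we define
\begin{equation}
Z=(\xi^1,\xi^2,1)^T\,,\qquad W=(\mu_1,\mu_2,1-\mu\cdot\xi)\,,\qquad\Pi=ZW\,. \label{Pi}
\end{equation}
Then $WZ=1$, so $\Pi$ is a projector of rank one. Moreover $WdZ=\mu\cdot d\xi$ and $\frac12{\rm tr}\,d\Pi^2=d\mu\cdot d\xi+(\mu\cdot d\xi)^2$. The latter is the Einstein metric of $SL(3,\mathbb R)/GL(2,\mathbb R)$, in the form used in \cite{dm}. Completing the square in (\ref{G}) gives
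\begin{equation}
G=-\frac{\Delta}{2\kappa}\,{\rm tr}\,d\Pi^2+\frac\Delta\sigma\Big(d\phi-\frac\chi\kappa\,WdZ\Big)^2\,. \label{G2}
\end{equation}
For $\chi\neq0$ this is a non-compact analogue of the squashed five-sphere, whose sigma model was studied in \cite{br}.

Let $S\in SL(3,\mathbb R)$ and let $\ell(\xi)$ be the third component of $SZ$. The map
\begin{equation}
Z\to SZ/\ell\,,\qquad W\to\ell\,WS^{-1}\,,\qquad\phi\to\phi-\frac\chi\kappa\ln|\ell| \label{proj}
\end{equation}
sends $\Pi$ to $S\Pi S^{-1}$ and $WdZ$ to $WdZ-d\ln|\ell|$, so it preserves $G$. Together with shifts of $\phi$, these maps act transitively. The projective transformation of $\xi$ has Jacobian $\ell^{-3}$. Hence any solution yields another one with projectively transformed affine coordinates and metric $|\ell|^{-3-2\chi/\kappa}g$.

For $\kappa=0$, the metric $G$ is instead preserved by
\begin{equation}
\lambda\to\lambda+\chi n\,,\qquad\phi\to\phi-n\cdot\xi+{\rm const}\,, \label{heis}
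\end{equation}
with constant $n_i$. These maps and the translations of $\xi$ form a Heisenberg group, which acts transitively.

\bigskip\noindent
We turn to the initial value problem, posed in affine coordinates.

\medskip\noindent
{\bf (B)} \emph{Prescribe $g_{ij}$ and $\partial_1g_{ij}$ arbitrarily on a segment $C$ of the line $\xi^1=0$, with $g$ Lorentzian and $C$ space-like. For regular couplings there is exactly one solution near $C$ with these data. It depends continuously on the data, and disturbances stay within the null cones of $g$. For all other couplings, uniqueness fails already for Minkowski data.}

\medskip\noindent
To prove this, note that any metric has unique conformal coordinates with $t=0$, $x=\xi^2$ and $\dot\xi^1>0$ on $C$. They are found by keeping $x^\pm$ constant along the null lines. On $C$ the vector $\dot\xi$ is orthogonal to $\partial_2$ and has the opposite norm. So $g_{ij}$ on $C$ is equivalent to $(\dot\xi^1,\dot\xi^2,\phi)$.

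Next put $\hat g^{ij}=e^{2\phi}g^{ij}$. By (\ref{QV}), giving $V$ on $C$ amounts to giving $\partial_1\hat g^{11}$ and $\partial_1\hat g^{12}$. These fix $\partial_1\hat g^{22}$, because $\det\hat g=-1$ and $\hat g^{11}\neq0$. Hence $\partial_1g_{ij}$ is equivalent to $(\dot\phi,V)$, and by (\ref{Ed}) to $(\dot\phi,\lambda_1,\lambda_2)$. Finally, the two equations (\ref{Ee}) fix $\dot\lambda\cdot\xi_\pm$ and therefore $\dot\lambda$.

The metric data thus correspond one-to-one to data $(X,\dot X)$ with $\xi=(0,x)$ and $\dot\xi^1>0$ that obey the constraints in (\ref{string}). The first equation of (\ref{string}) is a semilinear wave system. By the d'Alembert formula and Picard iteration, it has a unique local solution with continuous dependence and the stated domain of dependence. It implies $\partial_\mp\,G(X_\pm,X_\pm)=0$, so the constraints are preserved. The condition $d\xi^1\wedge d\xi^2\neq0$ persists near $C$, and (A) gives the regular case.

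Now let $\sigma\Delta=0$. Take any $f(t,x)$ that vanishes for $t\le0$ and has $df\neq0$ for small $t>0$. Set $\lambda=0$ and
\begin{equation}
\phi=f\,,\ \ V=\frac\chi\sigma\,df\quad(\sigma\neq0,\ \Delta=0)\,;\qquad\quad
\phi=0\,,\ \ V=*df\quad(\sigma=0)\,.
\end{equation}
Then (\ref{Eb})--(\ref{Ee}) hold. We solve the linear wave equation (\ref{Ea}) with $\xi=(t,x)$ for $t\le0$. The result is Minkowski space for $t\le0$, but has non-zero non-metricity afterwards. This completes the proof of (B).

\medskip\noindent
One non-regular case deserves a comment. If $\chi=\kappa=0$ and $\sigma\neq0$, then $\phi$ drops out, so the model is scale invariant and the non-uniqueness just found is a gauge freedom. The metric $G$ is non-degenerate on the space of $(\xi,\lambda)$. The argument above then shows that the conformal class evolves uniquely from the four free functions $\dot\xi^i,\lambda_i$. This model has two degrees of freedom. It includes the couplings $c_1=-2c_3\neq0$, $c_2=c_4=0$, which were stated in \cite{ad} to have no dynamics.

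\section{Solutions}

We begin with waves that solve the equations for all couplings. If $\lambda=V=\phi=0$, only $\xi_{+-}=0$ remains. For arbitrary functions $F(x^+)$ and $H(x^-)$ with $F'H'<1$, we obtain
\begin{equation}
\xi=(x^++H\,,\;x^-+F)\,,\qquad g=-2\,(1-F'H')\,dx^+dx^-\,.
\end{equation}
The Riemannian curvature is proportional to $F''H''$, so it is non-zero where the two waves overlap. For regular couplings, (\ref{proj}) or (\ref{heis}) turns these into further families with two arbitrary functions.

The conformally flat class of \cite{ad} is $\xi=(t,x)$, $V=0$, $\phi=\psi$. Here (\ref{Ed}) gives $\lambda_i=-\chi\,\partial_i\psi$. For $\kappa\chi\neq0$ the field equations become
\begin{equation}
\psi_{+-}=0\,,\qquad\chi\psi_{\pm\pm}+\kappa\psi_\pm^2=0\,,
\end{equation}
with general solution $e^{\kappa\psi/\chi}=(b_1x^++b_2)(b_3x^-+b_4)$. Only the difference of the last two equations is imposed in the arXiv version of \cite{ad}. The $\ln\cosh$ profile given there makes both left-hand sides equal to $a_1^2$, where $a_1$ is its amplitude parameter. It therefore solves the full system only when it is constant.

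\subsection{Static and cosmological solutions}

We find all solutions of a regular model that have a non-null Killing vector parallel with respect to the connection. This class contains both the static and the cosmological ansatz of \cite{ad}. The equations are symmetric under $t\leftrightarrow x$, so it suffices to treat a space-like Killing vector. We choose coordinates in which it is $\partial_x=\partial/\partial\xi^2$. Then $\xi^1$, $\xi^2-x$, $\lambda$, $\phi$ and $V$ depend only on $t$, and we may take $\Omega=\dot\xi^1>0$.

Equations (\ref{Ea})--(\ref{Ec}) give
\begin{equation}
V_t=\frac{\dot\Omega}{2\Omega}\,,\qquad
\frac{d}{dt}\frac{\dot\xi^2}{\Omega}=-\frac{2V_x}{\Omega}\,,\qquad
\frac{d}{dt}(\Omega\lambda_i)=p_i\Omega\,,\qquad
\kappa\dot\phi-\chi V_t=q\,, \label{int}
\end{equation}
with constants $p_i$ and $q$. By (\ref{Ed}) we have $\lambda_2=\sigma V_x$, and the difference of the two equations (\ref{Ee}) says $p_2=0$. Hence $V_x=m/\Omega$ with constant $m$. Writing $p=p_1$, the derivative of the $t$-component of (\ref{Ed}) and the sum of the equations (\ref{Ee}) are
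\begin{align}
\sigma\dot V_t-\chi\ddot\phi&=p\,\Omega-2\sigma m^2\Omega^{-2}\,, \label{s1}\\
\sigma V_t^2-2\chi V_t\dot\phi+\kappa\dot\phi^2&=p\,\Omega+\sigma m^2\Omega^{-2}\,. \label{s2}
\end{align}
Conversely, once $\Omega$ and $\phi$ are known, $\xi$ follows by quadrature and $\lambda_1$ from (\ref{Ed}), and all the field equations hold.

If $\kappa=0$, then $\Omega\propto e^{-2qt/\chi}$, and $\phi$ follows by integrating (\ref{s1}) twice subject to (\ref{s2}). If $\kappa\neq0$, eliminating $\dot\phi$ from (\ref{s2}) gives
\begin{equation}
\frac\Delta4\,\dot\Omega^2=-\kappa p\,\Omega^3+q^2\Omega^2-\kappa\sigma m^2\,,
\qquad g\propto\Omega^{1+\chi/\kappa}\,e^{2qt/\kappa}\,(-dt^2+dx^2)\,. \label{cubic}
\end{equation}
For non-constant $\Omega$, equation (\ref{s1}) is a consequence of (\ref{cubic}). For constant $\Omega$, it requires $\Omega$ to be a multiple root of the right-hand side. The solutions are elementary if $p=0$. Otherwise the non-constant ones are the real branches of
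\begin{equation}
\Omega=\frac{\Delta}{\kappa p}\big[\,s-\wp(t-t_0;g_2,g_3)\,\big]\,,
\end{equation}
where $\wp$ is the Weierstrass function and
\begin{equation}
s=\frac{q^2}{3\Delta}\,,\qquad g_2=12s^2\,,\qquad g_3=\frac{4\sigma\kappa^3p^2m^2}{\Delta^3}-8s^3\,.
\end{equation}
The power laws of \cite{ad} are the special case $m=q=0$, in which $\Omega\propto(t-t_0)^{-2}$.

\subsection{Integrable couplings}

Let $\chi=0$ and $\sigma\neq0$, and define $\Pi$ by (\ref{Pi}) with $\mu=\lambda/\sigma$. Then $G=\frac\sigma2{\rm tr}\,d\Pi^2-\kappa\,d\phi^2$, also when $\kappa=0$. The variations of $\Pi$ are $\delta\Pi=[\varepsilon,\Pi]$, so the field equations are
\begin{equation}
[\Pi,\Pi_{+-}]=0\,,\qquad\kappa\,\phi_{+-}=0\,,\qquad\sigma\,{\rm tr}\,\Pi_\pm^2=2\kappa\,\phi_\pm^2\,. \label{chi0}
\end{equation}
The current $j=2[\Pi,d\Pi]=(1-2\Pi)^{-1}d(1-2\Pi)$ is flat, and $\partial_+j_-+\partial_-j_+=4[\Pi,\Pi_{+-}]$. The standard construction of \cite{zm} therefore gives
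\begin{equation}
\Big[\,\partial_++\frac{j_+}{1-z}\;,\;\partial_-+\frac{j_-}{1+z}\,\Big]=-\frac{4z}{1-z^2}\,[\Pi,\Pi_{+-}]\,. \label{lax}
\end{equation}
Thus \emph{for $\chi=0$ the gravitational field equations are equivalent to the vanishing of (\ref{lax}) for all values of the spectral parameter $z$, together with the last two equations of (\ref{chi0})}.

\medskip\noindent
In the scale-invariant case $\kappa=0$ there is also a Toda form, analogous to that of minimal surfaces in $\mathbb CP^2$ \cite{bpw}. Put $A=V_-$, $B=V_+$ and $w=\ln|\det(\xi_+,\xi_-)|$. By (\ref{Ea}) there are functions $P$ and $\tilde P$ with
\begin{equation}
\xi_{++}=(w_+-B)\,\xi_++P\,\xi_-\,,\qquad\xi_{--}=(w_--A)\,\xi_-+\tilde P\,\xi_+\,.
\end{equation}
The identity $\xi_{++-}=\xi_{+-+}$ reads
\begin{equation}
w_{+-}=A_++B_-+AB-P\tilde P\,,\qquad P_-+(w_--2A)P=B_++2B^2-w_+B\,. \label{flat}
\end{equation}
Differentiating $\lambda\cdot\xi_+=\sigma B$ and using (\ref{Ee}) gives $B_++2B^2-w_+B=PA$. Hence $P_-=(3A-w_-)P$. Exchanging $x^+$ and $x^-$ gives $A_-+2A^2-w_-A=\tilde PB$ and $\tilde P_+=(3B-w_+)\tilde P$.

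Now let $k=AB-A_+$ and $\tilde k=AB-B_-$. The $x^+$-derivative of the equation for $A_-$, simplified with the other relations, is $k_-=(w_--3A)k$. Likewise $\tilde k_+=(w_+-3B)\tilde k$. Therefore $Pk=U(x^+)$ and $\tilde P\tilde k=\tilde U(x^-)$. Wherever $k\tilde k\neq0$, the first equation of (\ref{flat}) now yields
\begin{equation}
(\ln|k|)_{+-}=2k-\tilde k-\frac{U\tilde U}{k\tilde k}\,,\qquad
(\ln|\tilde k|)_{+-}=2\tilde k-k-\frac{U\tilde U}{k\tilde k}\,.
\end{equation}
This is the affine $A_2$ Toda system.

\subsection{Boost-invariant cosmologies}

To test the remaining couplings, we consider solutions invariant under $\partial_x=\xi^1\partial_1-\xi^2\partial_2$. They generalize the Milne form of Minkowski space. For regular couplings put
\begin{equation}
\beta=-\frac{\kappa\sigma}{\Delta}=1-\frac{\chi^2}{\Delta}\,,
\end{equation}
so that $\beta=1$ if and only if $\chi=0$. Let $\epsilon_1=1$ and $\epsilon_2=-1$. For two functions $y_i(t)$, write $\rho=y_1^2+y_2^2$ and $v=y_1^2-y_2^2$. Our ansatz is
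\begin{equation}
\xi^i=e^{\epsilon_ix+\omega}y_i\,,\qquad\lambda_i=\sigma e^{-\epsilon_ix-\omega}y_i\,,\qquad
V=\dot\omega\,dt+v\,dx\,, \label{ansatz}
\end{equation}
with
\begin{equation}
\omega=\kappa\zeta\,,\qquad\phi=\chi\zeta\,,\qquad\dot\zeta=-\frac{\sigma}{2\Delta}\,\frac{\dot\rho}{1-\beta\rho}\,.
\end{equation}
It satisfies (\ref{Ec}), (\ref{Ed}) and the difference of the equations (\ref{Ee}) identically. Equations (\ref{Ea}) and (\ref{Eb}) both become
\begin{equation}
\ddot y_i=(1-2\epsilon_iv+\Theta)\,y_i\,,\qquad\Theta=\dot\omega^2-\ddot\omega\,, \label{y1}
\end{equation}
and the sum of the equations (\ref{Ee}) becomes
\begin{equation}
K:=\dot y_1^2+\dot y_2^2+\frac{\beta\dot\rho^2}{4(1-\beta\rho)}=\rho-v^2\,. \label{energy}
\end{equation}
Equations (\ref{y1}) are the Euler--Lagrange equations of $K+\rho-v^2$, and (\ref{energy}) says that the energy vanishes. Every such motion gives a solution of STPG wherever $\frac{d}{dt}(e^{2\omega}y_1y_2)\neq0$. This condition holds on a dense open part of the real constraint surface.

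From $\dot\omega=\beta\dot\rho/[2(1-\beta\rho)]$ and $\frac12\ddot\rho=\dot y_1^2+\dot y_2^2+(1+\Theta)\rho-2v^2$ we get $\Theta=-\beta(K+\rho-2v^2)$. On the constraint surface, (\ref{y1}) is therefore
\begin{equation}
\ddot y_i=\big[\,1-2\epsilon_iv+\beta(3v^2-2\rho)\,\big]\,y_i\,. \label{y2}
\end{equation}
Let $\mathcal S$ be the smooth part of the complex surface (\ref{energy}) in $\mathbb C^4$, with $\beta\rho\neq1$.

\medskip\noindent
{\bf (C)} \emph{For regular couplings, the flow (\ref{y2}) has a non-constant meromorphic first integral on $\mathcal S$ if and only if $\chi=0$.}

\medskip\noindent
One direction is a short calculation. By (\ref{y2}),
\begin{equation}
\frac d{dt}\big(\dot y_1^2-\dot y_2^2-v-v^3+2v\rho\big)=(\beta-1)(3v^2-2\rho)\,\dot v\,,
\end{equation}
which vanishes for $\beta=1$. In that case the system is an integrable quartic relative of the Neumann problem on the sphere, of the kind found in \cite{woj}. The other direction is proven in the appendix.

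\section{Conclusion}

We have reduced the regular quadratic STPG in two dimensions to a string on a homogeneous space. The reduction solves the local initial value problem and reveals an $SL(3,\mathbb R)$ or Heisenberg symmetry. Unlike pure dilaton gravity, the model has local degrees of freedom: three for regular couplings and two in the scale-invariant case. For the other couplings, the initial data do not determine the geometry.

Among the regular models, the mixing coefficient $\chi$ decides integrability. For $\chi=0$ the full field equations have a Lax pair. For $\chi\neq0$ they have a consistent reduction without the extra integral that Liouville integrability requires, which is the usual meaning of non-integrability for strings \cite{bpz,st}. The solutions with a parallel non-null Killing vector are given by elliptic or elementary functions for all regular couplings, so they cannot reveal this difference. Our results are classical and local. Since $G$ is indefinite, they do not imply stability or positivity of energy.

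\section{Appendix}

We prove that for $\beta\neq1$ every meromorphic first integral on $\mathcal S$ is constant, following the monodromy method of \cite{ziglin}. Note first that $\mathcal S$ is connected, since for generic $y$ equation (\ref{energy}) is a non-degenerate conic in $\dot y$.

Consider the invariant curve $y_2=\dot y_2=0$. With $u=y_1^2$, equation (\ref{energy}) gives
\begin{equation}
\dot u^2=4u^2N(u)\,,\qquad N(u)=(1-u)(1-\beta u)\,.
\end{equation}
We remove the points with $uN(u)=0$ and call the rest $\Gamma$. It is a connected four-sheeted covering of the punctured $u$-plane. Near $\Gamma$ the functions $(u,y_2,\dot y_2)$ are local coordinates on $\mathcal S$.

Linearizing (\ref{y2}) in $y_2$, we obtain $\ddot y_2/y_2=\ddot y_1/y_1+4u$. The substitution $y_2=y_1f(u)$ turns this into
\begin{equation}
\mathcal Df:=uNf''+\big(2N+\tfrac12uN'\big)f'-f=0\,, \label{nve}
\end{equation}
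where primes denote $d/du$. On powers of $u$,
\begin{equation}
\mathcal Du^\nu=\nu(\nu+1)\,u^{\nu-1}-\big[(1+\beta)\,\nu(\nu+\tfrac32)+1\big]u^\nu+\beta\,\nu(\nu+2)\,u^{\nu+1}\,. \label{pow}
\end{equation}
Equation (\ref{nve}) is Fuchsian. Its exponents are $0,-1$ at $u=0$. They are $0,\frac12$ at the zeros of $N$, which are simple because $\beta\neq1$.

\medskip\noindent
We first show that \emph{the monodromy group of (\ref{nve}) preserves no finite non-empty set of lines in the space of solutions}.

Suppose there were a Laurent solution $u^{-1}+f_0+f_1u+\cdots$. By (\ref{pow}), the coefficient of $u^{-1}$ in $\mathcal Df$ would be $(\beta-1)/2$, whatever the value of $f_0$. This is non-zero, so the second solution at $u=0$ contains a logarithm. The local monodromy there is a non-trivial unipotent matrix. Its only finite orbit on lines is the line spanned by the solution $f_*$ that is holomorphic at $u=0$. A finite non-empty invariant set would thus consist of this line alone, and $f_*$ would be an eigenvector of every monodromy matrix.

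The exponents at the zeros of $N$ would then force
\begin{equation}
f_*=(1-u)^{\delta_1}(1-\beta u)^{\delta_2}\,\mathcal P(u)\,,\qquad\delta_1,\delta_2\in\{0,\tfrac12\}\,,
\end{equation}
where $\mathcal P$ is entire and the second factor is absent if $\beta=0$. Since infinity is a regular singular point, $\mathcal P$ is a polynomial. So $f_*$ grows like $u^\nu$ with real $\nu\ge0$.

If $\beta=0$, the leading term of (\ref{pow}) requires $\nu^2+\frac32\nu+1=0$, which has no real root. If $\beta\neq0$, it requires $\nu(\nu+2)=0$. Then $\nu=0$ and $f_*$ is constant, but $\mathcal D1=-1$. Both cases are contradictory, which proves the claim.

\medskip\noindent
Now let $I$ be a non-constant meromorphic first integral. Near a point of $\Gamma$, write $I$ as a quotient of holomorphic functions, and keep in each the lowest homogeneous part in $(y_2,\dot y_2)$. This defines
\begin{equation}
I_0(u,y_2,\dot y_2)=\lim_{\varepsilon\to0}\varepsilon^{-d}\,I(u,\varepsilon y_2,\varepsilon\dot y_2)\not\equiv0
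\end{equation}
for some integer $d$. The function $I_0$ is rational and homogeneous in $(y_2,\dot y_2)$, and it is single-valued along $\Gamma$. Under this scaling the flow tends to the linearized flow, so $I_0$ is a first integral of the latter.

If $I_0$ does not depend on $(y_2,\dot y_2)$, it is a constant. We then replace $I$ by $I-I_0$, which does not vanish identically and has $d>0$. We may therefore assume that $I_0$ depends on $(y_2,\dot y_2)$.

Over a fixed generic base point in the $u$-plane, each of the four sheets of $\Gamma$ now gives a non-constant homogeneous rational function on the two-dimensional solution space of (\ref{nve}). Continuation along closed loops permutes these four functions. Their lines of zeros and poles form a finite non-empty set that is preserved by the monodromy group. This contradicts the claim above and completes the proof of (C).

\end{document}
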